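\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\setminus\smallsetminus
\let\onto\twoheadrightarrow
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sch}{Sch}
\newcommand{\ab}{{\rm ab}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CG}{{\cal G}}
\newcommand{\Fg}{{\mathfrak{g}}}
\newcommand{\Fsl}{{\mathfrak{sl}}}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ass}[equation]{Assumption}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

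\begin{document}

\title{Schur $\sigma$-groups of type (3,3): a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>3$ be a prime. Pink proved that an infinite strong Schur $\sigma$-group of Zassenhaus type $(3,3)$ embeds openly into a form of $\PGL_2$ over~$\BQ_p$, and that the infinite weak Schur $\sigma$-groups of this type form a closed set of measure~$0$. We derive both results from one count of monomials in the graded group algebra. Applied to the group itself, the count leads to the embedding. Applied to a subgroup of a product of two such groups, it shows that in certain one-parameter families of presentations at most one member is infinite with finite abelianization.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC classification: 20E18 (11R11, 11R32, 20F05, 22E20)}}

\tableofcontents

\section{Introduction}
\label{Intro}

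Let $p$ be an odd prime. By Koch and Venkov \cite{KV}, the Galois group of the $p$-class field tower of an imaginary quadratic field has a presentation by equally many generators and relations, all of which are inverted by complex conjugation. Pro-$p$-groups with an involution $\sigma$ and such a presentation are called \emph{weak Schur $\sigma$-groups}. They are called \emph{strong} if all their open subgroups have finite abelianization, as is the case for the Galois groups. Following Boston, Bush and Hajir \cite{BBH}, Pink and Rubio \cite{PR} turned the set $\Sch$ of their $\sigma$-isomorphism classes into a probability space by choosing the relations at random.

\medskip
A group with two generators and two relations has \emph{Zassenhaus type $(3,3)$} if the relations have independent leading terms of degree~$3$. McLeman \cite[Conj.\,2.9]{McLeman} conjectured that a tower whose group has this type is finite. In support of this, Pink \cite[Prop.\,8.1, Thm.\,8.5]{Pink} proved two results for $p>3$. The first is that an infinite strong Schur $\sigma$-group of type $(3,3)$ is isomorphic to an open subgroup of a form of $\PGL_2$ over~$\BQ_p$. The second is that the infinite weak Schur $\sigma$-groups of type $(3,3)$ form a closed subset of $\Sch$ of measure~$0$. We give short proofs of both (see Proposition \ref{SchurPGL} and Theorem \ref{Main}).

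\medskip
In \cite{Pink} the first result comes from a study of the finite quotients by means of regular and powerful $p$-groups, followed by an analysis of the Zariski closure of the adjoint representation. For the second, the resulting groups are shown to be countable in number. Two theorems from \cite{PR} are then invoked: a formula for measures in terms of automorphism groups, and the theorem that almost all weak Schur $\sigma$-groups are strong. Ahlqvist and Pink \cite[\S5]{AP} obtain the same conclusions for groups whose Frattini subgroup is powerful with at most three generators. Luo \cite[Thm.\,5.3]{Luo} points out that the embedding also follows from a classification by Andozhskii \cite{And}, for which finiteness of the abelianization suffices. We work under this weaker hypothesis, too.

\medskip
Our argument runs as follows. The graded group algebra of a group $G$ of type $(3,3)$ is a quotient of the enveloping algebra of the Heisenberg Lie algebra. Counting monomials shows that $G$ is a $p$-adic Lie group of dimension $\le3$. As the enveloping algebra has no zero divisors, a torsion element would lower this bound to~$2$. The embedding follows quickly from these two facts.

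For the measure we keep the relation $r_1$ and move $r_2$ in a family $v^sr_2v^s$. If two members of the family were infinite with finite abelianization, the free group would have an image of dimension $6$ in their product. The same count of monomials bounds that dimension by~$4$. The exceptional presentations therefore have infinitely many disjoint translates, and so they have measure~$0$. This needs neither the countability nor the two theorems from \cite{PR}. Apart from the construction of $\Sch$, we use only textbook facts on pro-$p$-groups and Lie theory.

The graded group algebra goes back to Jennings \cite{Jennings}, Lazard \cite{Lazard} and Quillen \cite{Quillen}, and bounding a group through ordered monomials is a standard device (see for instance \cite{Shum}). The last step of the embedding, by way of $\Fsl_2$ and the adjoint representation, follows \cite{Pink} and~\cite{AP}. We have not found the torsion argument or the one-parameter families in earlier work on this problem.

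\medskip
Section \ref{PPG} contains the count of monomials, and Section \ref{SSG} recalls the space $\Sch$. The embedding is constructed in Section \ref{33G} and the measure is determined in Section \ref{ISG}. Section \ref{pTG} comments on class field towers.

\section{Pro-$p$-groups}
\label{PPG}

We work with closed subgroups and continuous homomorphisms only. Brackets mean $[g,h]=ghg^{-1}h^{-1}$ in a group and $[\alpha,\beta]=\alpha\beta-\beta\alpha$ in an algebra.

\medskip
Let $G$ be a finitely generated pro-$p$-group, and let $I^n$ be the closure of the $n$-th power of the augmentation ideal of $\BF_p[[G]]$. The \emph{Zassenhaus filtration} and the \emph{graded group algebra} of $G$ are
$$D_n(G)\ :=\ \{g\in G\mid g-1\in I^n\}\qquad\hbox{and}\qquad A(G)\ :=\ \bigoplus_{n\ge0}I^n/I^{n+1}$$
(see \cite[Ch.\,11--12]{DdSMS}). The $D_n(G)$ are open normal subgroups with trivial intersection. For $g\in D_n(G)$ let $\ell_n(g)\in I^n/I^{n+1}$ be the class of $g-1$. Then $\ell_n$ is a homomorphism with kernel $D_{n+1}(G)$. For $g\in D_m(G)$ and $h\in D_n(G)$, the identities $[g,h]-1=(gh-hg)g^{-1}h^{-1}$ and $g^p-1=(g-1)^p$ give
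\begin{equation}\label{Lead}
\ell_{m+n}([g,h])\ =\ [\ell_m(g),\ell_n(h)]\qquad\hbox{and}\qquad \ell_{pm}(g^p)\ =\ \ell_m(g)^p.
\end{equation}
The images under $\ell_1$ of generators of $G$ generate the algebra $A(G)$. A surjection $G\onto Q$ induces surjections $D_n(G)\onto D_n(Q)$ and $A(G)\onto A(Q)$, compatibly with~$\ell_n$. If $Q$ is finite, its augmentation ideal is nilpotent, so that $\dim A(Q)=|Q|$.

\medskip
For $p$-adic Lie groups we refer to \cite[Ch.\,4, 8, 9]{DdSMS}. If $G$ is such a group, of dimension~$d$, it has an open normal uniform subgroup~$U$. This is generated by $d$ elements, and its $p^k$-th powers form a characteristic subgroup $U^{p^k}$ of index~$p^{dk}$. The logarithm identifies $U$ with a lattice in the Lie algebra of~$G$, on which the group law is the Campbell--Hausdorff series. We use Lazard's growth criterion in the following form.

\begin{Prop}\label{Growth}
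Suppose that there are constants $c$ and $m$ such that $|Q|\le ce^m$ for every finite quotient $Q$ of~$G$, where $e$ is the exponent of~$Q$. Then $G$ is a $p$-adic Lie group of dimension $\le m$.
\end{Prop}

\begin{Proof}
For every $k$, the subgroup generated by the $p^k$-th powers has index $\le cp^{mk}$. A finitely generated pro-$p$-group with this property is a $p$-adic Lie group by \cite[Thm.\,3.16, Cor.\,8.34]{DdSMS}. With $U$ and $d$ as above, $G/U^{p^k}$ has order $\ge p^{dk}$ and exponent $\le[G:U]\,p^k$. Letting $k\to\infty$ gives $d\le m$.
\end{Proof}

\begin{Prop}\label{Count}
Let $g_i\in D_{n_i}(G)$ for $1\le i\le m$. Suppose that the elements $\xi_i:=\ell_{n_i}(g_i)$ generate the algebra $A(G)$ and that their linear span is closed under brackets. Then:
\begin{enumerate}
\item[(a)] For any finite quotient $Q$ of exponent~$e$, the algebra $A(Q)$ is spanned by the images of the monomials $\xi_1^{k_1}\cdots\xi_m^{k_m}$ with $0\le k_i<e$.
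\item[(b)] The group $G$ is a $p$-adic Lie group of dimension $\le m$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Exchanging two adjacent factors in a product of the $\xi_i$ alters it by a linear combination of shorter products. Hence the ordered monomials span $A(G)$. By \eqref{Lead} we have $\xi_i^e=\ell_{en_i}(g_i^e)$, which maps to $0$ in $A(Q)$. This proves~(a). It follows that $|Q|=\dim A(Q)\le e^m$, so Proposition \ref{Growth} gives~(b).
\end{Proof}

\section{Schur $\sigma$-groups}
\label{SSG}

Let $p$ be odd, and let $F$ be the free pro-$p$-group on $x$ and~$y$. For any pair $r=(r_1,r_2)\in F^2$ let $N_r$ be the normal subgroup generated by $r_1$ and~$r_2$, and put $G_r:=F/N_r$. Let $\sigma$ be the automorphism of $F$ that inverts $x$ and~$y$. In any group on which $\sigma$ acts, the elements inverted by $\sigma$ are called \emph{odd}. The set of odd elements of $F$ is denoted~$F^-$.

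We recall the definitions from \cite[\S4, \S7--9]{PR} as far as we need them.

\medskip
The set $\Sch$ carries the topology in which a basis of neighborhoods of $[G]$ is given by the sets
$$U_{i,G}\ :=\ \bigl\{[H]\in\Sch\bigm| H/D_i(H)\ \hbox{is $\sigma$-isomorphic to}\ G/D_i(G)\bigr\}\qquad(i\ge2).$$
The subset $\Sch_2$ of groups with minimal number of generators $2$ lies in the image of the continuous map
$$\Theta\colon\ (F^-)^2\longrightarrow\Sch,\quad r\mapsto[G_r].$$

The \emph{Haar measure} on $F^-$ is the probability measure that induces the uniform distribution on the odd elements of every $\sigma$-equivariant finite quotient of~$F$. Let $\mu$ be the product measure on $(F^-)^2$. On $\Sch_2$, the measure of Pink and Rubio is a constant multiple of $\Theta_*\mu$. To show that a closed subset of $\Sch_2$ has measure~$0$, it therefore suffices to show that its inverse image under $\Theta$ has measure~$0$.

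\section{Groups of type (3,3)}
\label{33G}

For the remainder of the paper we make the following assumption.

\begin{Ass}
The prime $p$ is at least $5$.
\end{Ass}

Put $z:=[x,y]$ and
$$\xi:=\ell_1(x),\qquad \eta:=\ell_1(y),\qquad \zeta:=\ell_2(z)=[\xi,\eta].$$
The algebra $A(F)$ is free on $\xi$ and~$\eta$. By Lazard's formula \cite[Thm.\,11.2]{DdSMS}, for $n=3,4$ the group $D_n(F)$ is generated by the $p$-th powers and the $n$-th term of the lower central series. Hence
\begin{equation}\label{Gr3}
\hbox{$[\xi,\zeta]$ and $[\eta,\zeta]$ form a basis of $\ell_3(D_3(F))\cong D_3(F)/D_4(F)$.}
\end{equation}
A pair $r\in F^2$ and the group $G_r$ have \emph{Zassenhaus type $(3,3)$} if $r_1,r_2$ lie in $D_3(F)$ and $\ell_3(r_1),\ell_3(r_2)$ are linearly independent. By \eqref{Gr3} this means that $N_rD_4(F)=D_3(F)$, or equivalently that
\begin{equation}\label{Type}
G_r/D_4(G_r)\ \cong\ F/D_3(F).
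\end{equation}
In particular we then have $D_3(G_r)=D_4(G_r)$, and this is all that the present section uses. We keep the names of elements of $F$ and $A(F)$ for their images in quotients.

\begin{Prop}\label{Dim3}
Let $G$ be a quotient of $F$ with $D_3(G)=D_4(G)$. Then $G$ is a $p$-adic Lie group of dimension $\le3$. If $G$ has an element of order~$p$, its dimension is $\le2$.
\end{Prop}

\begin{Proof}
Since $\ell_3$ vanishes on $D_3(G)$, the formula \eqref{Lead} shows that in $A(G)$ we have
\begin{equation}\label{Heis}
[\xi,\eta]=\zeta,\qquad[\xi,\zeta]=[\eta,\zeta]=0.
\end{equation}
So Proposition \ref{Count} applies to $x,y,z$ and yields the first statement.

Let $E$ be the enveloping algebra of the three-dimensional Lie algebra over $\BF_p$ defined by \eqref{Heis}, graded by giving $\xi,\eta,\zeta$ the degrees $1,1,2$. Then $E$ surjects onto $A(G)$. By the Poincar\'e--Birkhoff--Witt theorem, $E$ has no zero divisors and has the basis of ordered monomials in $\xi,\eta,\zeta$. In particular $\dim E_j\le(j+1)^2$ for all $j\ge0$.

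Suppose that $g\in D_n(G)\setminus D_{n+1}(G)$ has order~$p$. Lift $\ell_n(g)\ne0$ to an element $h\in E_n$. Then $f:=h^p$ is non-zero of degree $k:=pn$, and its image in $A(G)$ is $\ell_{pn}(g^p)=0$. For any finite quotient $Q$ of $G$ of exponent~$e$, the space $A(Q)$ is therefore a graded quotient of $E/Ef$. By Proposition \ref{Count}~(a) it vanishes in degrees $\ge4e$. As multiplication by $f$ is injective on~$E$, we obtain
$$|Q|\ \le\ \sum_{j<4e}\bigl(\dim E_j-\dim E_{j-k}\bigr)\ =\ \sum_{4e-k\le j<4e}\dim E_j\ \le\ k\,(4e)^2.$$
Thus $\dim G\le2$ by Proposition \ref{Growth}.
\end{Proof}

\begin{Lem}\label{Perfect}
Let $G$ be a pro-$p$-group that is a $p$-adic Lie group of dimension $\le3$. If $G_\ab$ is finite, the Lie algebra $\Fg$ of $G$ satisfies $[\Fg,\Fg]=\Fg$.
\end{Lem}

\begin{Proof}
Let $U$ be an open normal uniform subgroup. The finite $p$-group $G/U$ acts on the space $\Hom(U,\BQ_p)$, which has dimension $\le3$. This space has no automorphism of order~$p$, because the $p$-th cyclotomic polynomial is irreducible over $\BQ_p$ of degree $p-1>3$. So every $\lambda\in\Hom(U,\BQ_p)$ is $G$-invariant. Its composite with the transfer $G_\ab\to U_\ab$ is then a homomorphism $G\to\BQ_p$ that restricts to $[G:U]\lambda$ on~$U$. Since $G_\ab$ is finite, we get $\lambda=0$.

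On the other hand, by the Campbell--Hausdorff formula any linear form on $\Fg/[\Fg,\Fg]$ defines a homomorphism $U\to\BQ_p$ through the logarithm. So every such form is zero.
\end{Proof}

\begin{Thm}\label{Embed}
Let $G$ be an infinite quotient of $F$ such that $D_3(G)=D_4(G)$ and $G_\ab$ is finite. Then $G$ is a torsion free $p$-adic Lie group whose Lie algebra $\Fg$ is simple of dimension~$3$. The algebraic group $\CG:=\Aut(\Fg)$ is a form of $\PGL_2$ over~$\BQ_p$, and $\Ad\colon G\to\CG(\BQ_p)$ is an open embedding.
\end{Thm}

\begin{Proof}
By Proposition \ref{Dim3} and Lemma \ref{Perfect} the Lie algebra $\Fg$ is perfect of dimension $\le3$, and it is non-zero because $G$ is infinite. Its quotients are again perfect, and no Lie algebra of dimension $1$ or $2$ is perfect. Hence $\Fg$ is simple of dimension~$3$, and so $G$ is torsion free by Proposition \ref{Dim3}.

Being simple of dimension~$3$, the Lie algebra $\Fg$ is a form of $\Fsl_2$. Thus $\CG$ is a form of $\Aut(\Fsl_2)=\PGL_2$, and the derivative $\ad\colon\Fg\to\Der(\Fg)$ of $\Ad$ is an isomorphism. Therefore $\Ad$ is an open map with discrete kernel. The kernel is compact, hence finite, and hence trivial because $G$ is torsion free.
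\end{Proof}

\section{Infinite Schur $\sigma$-groups of Zassenhaus type (3,3)}
\label{ISG}

The first result of \cite{Pink} is now immediate.

\begin{Prop}\label{SchurPGL}
Let $G$ be an infinite weak Schur $\sigma$-group of Zassenhaus type $(3,3)$ with $G_\ab$ finite, for instance a strong one. Then $G$ is isomorphic to an open subgroup of $\CG(\BQ_p)$ for a form $\CG$ of $\PGL_2$, in such a way that $\sigma$ acts through an automorphism of $\CG$ of order~$2$.
\end{Prop}

\begin{Proof}
Apply Theorem \ref{Embed}, and let $\theta\in\CG(\BQ_p)$ be the automorphism of $\Fg$ induced by~$\sigma$. Then $\theta^2=1$ and $\Ad(\sigma(g))=\theta\Ad(g)\theta^{-1}$ for all $g\in G$. Conjugation by $\theta$ is non-trivial, because $\sigma$ acts non-trivially on~$G$.
\end{Proof}

For the second result, call a pair $r\in F^2$ of type $(3,3)$ \emph{exceptional} if $G_r$ is infinite and $(G_r)_\ab$ is finite. By \eqref{Gr3}, any pair $r$ of type $(3,3)$ determines a basis $\alpha,\beta$ of $\BF_p\xi\oplus\BF_p\eta$ through
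\begin{equation}\label{AlphaBeta}
\ell_3(r_1)=[\alpha,\zeta]\qquad\hbox{and}\qquad\ell_3(r_2)=[\beta,\zeta].
\end{equation}
For any $v\in F$ and $s\in p\BZ_p$ we set
$$\tau_{v,s}(r)\ :=\ (r_1,\,v^sr_2v^s).$$
As $v^s$ lies in $D_p(F)\subset D_4(F)$, this pair is again of type $(3,3)$, with the same $\alpha$ and~$\beta$.

\begin{Prop}\label{AtMostOne}
If $\ell_1(v)=\beta$ and $s\ne0$, then $r$ and $r':=\tau_{v,s}(r)$ are not both exceptional.
\end{Prop}

\begin{Proof}
Suppose that they are, so that Theorem \ref{Embed} applies to $G_r$ and~$G_{r'}$. Let $P$ be the image of $F$ in $G_r\times G_{r'}$. In $P$ we have
$$r_1=(1,1)\qquad\hbox{and}\qquad r_2=(1,v^{-2s}).$$

The kernel $K$ of $P\onto G_r$ maps isomorphically to a normal subgroup of $G_{r'}$ containing~$v^{-2s}$. Since $v\notin D_2(F)$, its image in the torsion free group $G_{r'}$ is non-trivial, so $K$ is infinite. The Lie algebra of $K$ is thus a non-zero ideal of the simple Lie algebra of~$G_{r'}$. Hence
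$$\dim P\ =\ \dim K+\dim G_r\ =\ 3+3.$$

On the other hand, $r_1$ and $[v,r_2]$ are trivial in~$P$. Put $\omega:=\ell_3(r_2)$. By \eqref{Lead} and \eqref{AlphaBeta} we have in $A(P)$
$$[\alpha,\beta]\in\BF_p\zeta,\qquad[\alpha,\zeta]=0,\qquad[\beta,\zeta]=\omega,\qquad[\beta,\omega]=0.$$
The Jacobi identity gives $[\alpha,\omega]=[[\alpha,\beta],\zeta]+[\beta,[\alpha,\zeta]]=0$. As $\alpha$ and $\beta$ generate $A(P)$, it follows that $\omega$ is central. The span of $\alpha,\beta,\zeta,\omega$ is therefore closed under brackets. Choose $u\in F$ with $\ell_1(u)=\alpha$. Then Proposition \ref{Count} applies to $u,v,z,r_2$ and shows that $\dim P\le4$, a contradiction.
\end{Proof}

\begin{Thm}\label{Main}
The classes of infinite weak Schur $\sigma$-groups of Zassenhaus type $(3,3)$ form a closed subset $S\subset\Sch$ of measure~$0$.
\end{Thm}

\begin{Proof}
By \eqref{Type}, the groups of type $(3,3)$ form an open and closed subset of $\Sch$. Let $G$ be a finite one, say with $D_i(G)=1$. The Frattini subgroup $\Phi(D_i(F))$ is open in~$F$, so it contains $D_j(F)$ for some $j\ge2$. Every $H$ with $[H]\in U_{j,G}$ is a quotient of $F$ and satisfies $D_i(H)\subset D_j(H)\subset\Phi(D_i(H))$. Thus $D_i(H)=1$ and $H$ is finite. This shows that $S$ is closed.

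By Section \ref{SSG} it remains to prove that $\mu(\Theta^{-1}(S))=0$. The group $(G_r)_\ab$ is infinite if and only if the images of $r_1$ and $r_2$ in $F_\ab\cong\BZ_p^2$ have determinant~$0$. All elements of $F_\ab$ are odd, so these images are independent and Haar distributed. Hence the pairs with $(G_r)_\ab$ infinite form a closed set of measure~$0$.

The other pairs in $\Theta^{-1}(S)$ are exceptional. As there are only finitely many bases $\alpha,\beta$, we may fix one and consider the Borel set $B$ of exceptional pairs in $(F^-)^2$ that satisfy \eqref{AlphaBeta}. Choose integers $a,b$ with $\beta=2a\xi+b\eta$. Then $v:=x^ay^bx^a$ is odd and $\ell_1(v)=\beta$. Since $v$ is odd, the map $w\mapsto v^swv^s$ permutes the odd elements of $F$ and of each of its $\sigma$-equivariant finite quotients. So the maps $\tau_{v,s}$ define an action of $p\BZ_p$ on $(F^-)^2$ that preserves~$\mu$. By Proposition \ref{AtMostOne} the translates $\tau_{v,s}(B)$ are pairwise disjoint. They are infinite in number and all have the same measure, so $\mu(B)=0$.
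\end{Proof}

\begin{Rem}\rm
We did not need that the groups in Proposition \ref{SchurPGL} fall into at most countably many $\sigma$-isomorphism classes \cite[Prop.\,8.3]{Pink}, but this is also quickly recovered. There are two forms $\CG$ of $\PGL_2$ over~$\BQ_p$, and each $\CG(\BQ_p)$ has countably many compact open subgroups~$G$. If two involutions $\sigma,\sigma'$ of such a pro-$p$-group $G$ act by $-1$ on $G/\Phi(G)$, then $\sigma'\sigma$ lies in the pro-$p$-group of automorphisms that are trivial on $G/\Phi(G)$. Its square root $t$ in that group is inverted by~$\sigma$, so $t\sigma t^{-1}=t^2\sigma=\sigma'$.
\end{Rem}

\section{$p$-Tower groups}
\label{pTG}

Let $G$ be the Galois group of the $p$-class field tower of an imaginary quadratic field, and suppose that it has Zassenhaus type $(3,3)$. Its abelianization is the $p$-part of the class group and hence finite. By Proposition \ref{SchurPGL}, the group $G$ is therefore finite or open in a form of $\PGL_2$ over~$\BQ_p$. Pink \cite[\S9]{Pink} observed that the Fontaine--Mazur conjecture excludes the second alternative. In a recent preprint, Luo \cite{Luo} excludes it unconditionally by means of modularity theorems in weight one, and so obtains the ``if'' part of McLeman's conjecture for $p>3$. The embedding needed in that deduction is supplied by Sections \ref{PPG} and~\ref{33G}.

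\end{document}
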